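# Damping of the second sound dipole mode by an opaque Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the damping of the second sound dipole mode of a cigar-shaped Bose gas from kinetic theory, retaining both collision integrals. Collisions with condensed atoms make the condensate opaque before the thermal cloud becomes hydrodynamic. For an opaque condensate with $\mu\ll k_BT$, the kinetic equation reduces to ordinary differential equations that cover the crossover from a collisionless to a hydrodynamic cloud. In this crossover the damping rate is $C(N/N_T)\,\omega_{\rm ax}/(n_0\lambda^3)$, where $n_0\lambda^3$ is the peak phase-space density of the condensate and $N_T/N$ is the thermal fraction. The number $C$ lies between 1.84 and 4.01, whatever the details of the collisions. On the hydrodynamic side we find an additional damping that is independent of the trap frequency, and a negative frequency shift.

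---

The two-fluid picture of Tisza and Landau [1] allows a superfluid and its normal component to oscillate against each other. Zaremba, Griffin and Nikuni identified the simplest such motion in a trapped Bose gas: a dipole oscillation of the Bose-Einstein condensate (BEC) relative to the thermal cloud [2]. The mode was observed at MIT [3]. Meppelink *et al.* then followed it across a range of the hydrodynamicity $\tilde\gamma=\gamma_{22}/\omega_{\rm ax}$, with $\gamma_{22}$ the collision rate in the thermal cloud [4]. They attributed the damping at small $\tilde\gamma$ to the Landau mechanism. At larger $\tilde\gamma$ they found an excess, and asked for a calculation that includes collisions.

In this Letter we give such a calculation for a thin, elongated condensate. The leading damping turns out to be an exchange of atoms. A displaced condensate has a higher chemical potential at one end, so it evaporates there and absorbs atoms at the other end. Once the condensate is opaque, the exchange is limited by the ballistic flux of thermal atoms, as in Knudsen evaporation or a Sharvin contact [5]. The rate then exceeds the scale of Landau damping by a factor $(k_BT/\mu)^{1/2}$ and can be found without a relaxation-time approximation.

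Earlier theories treat other regimes. Landau damping in a trap was calculated for collisionless excitations [6]. Damping by atom exchange was introduced for a thermal cloud that stays in equilibrium [7], or is described by a few moments [8]. Hydrodynamic damping was treated in Ref. [9], and the dipole mode was simulated in a small isotropic cloud [10]. We borrow two ideas: the reduction of an elongated superfluid to one dimension [11], and the observation that orbits of high angular momentum avoid the dense centre of the cloud [12]. To our knowledge the opaque regime has not been solved before.

The trap is harmonic and axially symmetric. The condensate has a Thomas-Fermi profile with peak density $n_0=\mu/g$, where $g=4\pi\hbar^2a/m$. Its radii are $R_\perp=\sqrt2c/\omega_{\rm rad}$ and $R_z=\sqrt2c/\omega_{\rm ax}$, with $c=\sqrt{\mu/m}$, and it holds $N_c=8\pi n_0R_\perp^2R_z/15$ atoms. The thermal cloud holds $N_T=N-N_c$ atoms. With $\lambda$ the thermal wavelength and $\sigma=8\pi a^2$, we define

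$$
x=\frac{\mu}{k_BT},\qquad \mathcal L=\ln\frac1x,\qquad
\epsilon=\frac{k_BTa}{\hbar c}=\frac{\sqrt{\pi x/2}}{n_0\lambda^3},\qquad
\Lambda=n_0\sigma R_z\sqrt{x/2}.
$$

The parameter $\epsilon$ sets the scale of mean-field effects; Landau damping in a uniform gas is $3\pi\epsilon\omega/8$ [6]. The opacity $\Lambda$ counts, without Bose enhancement, the collisions with condensed atoms of a thermal atom that oscillates through the axis while travelling the length of the BEC. We take the radial oscillation to be faster than both the collisions and this axial transit, and assume

$$
x\ll1,\qquad a/\lambda\ll x^2,\qquad \Lambda\gg1,\qquad \tilde\gamma\ll x^{-3/4}. \tag{1}
$$

Since $\Lambda\sim\tilde\gamma x^2\lambda/a$, this window extends from $\tilde\gamma\ll1$ to $\tilde\gamma\gg1$. The reduction below is a leading-order asymptotic calculation with estimated errors. The bounds and constants derived from the reduced equations are exact for those equations.

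We start from the linearized Zaremba-Nikuni-Griffin equations [13]. We write the distribution as $f_0(E)-f_0'(E)\psi$, where $f_0$ is the Bose function and $E$ is the instantaneous Hartree-Fock energy measured from the equilibrium chemical potential. Along an orbit,

$$
\frac{d\psi}{dt}=\partial_t\delta U-\hat C_{12}(\psi-\delta\mu)-\hat C_{22}\psi . \tag{2}
$$

Here $\delta U$ is the change of the mean field and $\delta\mu$ is the change of the local chemical potential of the BEC. The operator $\hat C_{12}$ describes collisions with condensed atoms. It conserves energy and momentum, but not the number of thermal atoms, so its null space is spanned by $E$ and $\mathbf p$. The operator $\hat C_{22}$ describes collisions between thermal atoms. Its diagonal part is the loss rate

$$
\nu=\frac{m\sigma}{\pi^2\hbar^3}\int dE_3\,dE_4\,\sqrt{\frac{e_{\min}}{e_1}}\;\frac{f_2(1+f_3)(1+f_4)}{1+f_1}, \tag{3}
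$$

where $E_2=E_3+E_4-E_1$ and $e_{\min}$ is the smallest of the four kinetic energies $e_i$. The rate $\nu$ is of order $\gamma_{22}$.

By the harmonic potential theorem [14] we may work in the frame that oscillates with the thermal cloud. In this frame the BEC is displaced by $Z(t)$. It moves rigidly to leading order in $1/(n_0\lambda^3)$, so that $\delta\mu=m\omega_{\rm ax}^2Zz$. Let $S(z)$ be the number of atoms that leave the BEC per unit length and time, and define $K$ by $\int zS\,dz=KZ/m$. The first moments of the continuity and momentum equations of the two components give

$$
\dot Z=V-\Big(\frac1{N_c}+\frac1{N_T}\Big)\int zS\,dz,\qquad \dot V=-\omega_{\rm ax}^2Z,
$$

with $V$ the relative velocity. The mean-field force omitted here is of relative order $\epsilon$, because the thermal density inside the BEC changes by $O(\epsilon\,\delta\mu/g)$. The complex frequency of the out-of-phase mode is therefore

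$$
\omega_{\rm oop}-i\Gamma_{\rm oop}=\omega_{\rm ax}-i\,\frac{N}{N_T}\,\frac{K}{2mN_c}. \tag{4}
$$

For real $K$, the dissipated power is $P=\int\delta\mu\,S\,dz=K\omega_{\rm ax}^2Z^2$.

To find $K$ we classify the thermal orbits. A typical atom moves radially on an ellipse that is much larger than the BEC. It passes the axis once every $\pi/\omega_{\rm rad}$, with transverse momentum $q$ and signed impact parameter $b$. Both are conserved between collisions. At position $z$ the orbit meets the condensate if $|b|<w/2$, where

$$
w(z)=2R_\perp\sqrt{1-z^2/R_z^2}.
$$

We call these orbits the *core* and all others the *halo*. If $\psi$ is independent of $b$, the core carries an amount $w\langle\chi\psi\rangle$ of a quantity $\chi$ per unit length, where

$$
\langle X\rangle=\frac{\pi}{\omega_{\rm rad}}\int\frac{d^3p}{h^3}\,\frac qm\,(-f_0')\,X,\qquad E=\frac{q^2+p_z^2}{2m}. \tag{5}
$$

We write $v=p_z/m$. During a transit of the BEC, the axial force and the term $\partial_t\delta U$ give corrections of relative order $\mu/E$. Atoms with $E\lesssim\mu$ carry only a fraction $x^{1/2}$ of the flux $\langle|v|\rangle$, so both terms can be dropped. For the same reason the collective character of these excitations does not matter.

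Three observations now close the problem. First, for $\Lambda\gg1$ the function $\psi-\delta\mu$ lies in the null space of $\hat C_{12}$ throughout the core. It is also constant along each radial orbit. Hence

$$
\psi=\psi_e+\psi_o,\qquad \psi_e=\delta\mu(z)+\theta(z)E,\qquad \psi_o=u(z)p_z, \tag{6}
$$

with two unknown functions $\theta$ and $u$.

Second, the core does not reflect. An atom moving toward the centre joins the core at grazing incidence, when $w/2$ reaches $|b|$. At a relative depth $\delta=1-2|b|/w$, its chord through the BEC has a length $\propto\delta^{1/2}$ and a density $\propto\delta$. Since $\delta$ grows linearly along the path, the accumulated number of collisions is of order $\Lambda\delta^{5/2}$. Deviations from Eq. (6) are thus confined to a skin with $\delta\sim\Lambda^{-2/5}$.

At a point in this skin, only momenta within an angle $\delta^{1/2}$ of the tangent plane belong to skin orbits. A collision that reverses $v$ has a large deflection angle. It therefore feeds an outgoing skin orbit with a probability of only $O(\Lambda^{-1/5})$, and otherwise feeds deep orbits, which relax to Eq. (6). The Bose-enhanced small-angle collisions do not reverse $v$. Orbits leaving the core consequently carry the distribution (6). The tips of the BEC, where this argument fails, contribute only in proportion to their vanishing width.

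Third, $\hat C_{22}$ acts as a pure loss on the orbits that visit the core. These orbits make up a fraction $x^{1/2}$ of the cloud, so the other participants in a collision almost never belong to them. The perturbation that collisions spread over the remaining orbits is smaller than $\psi$ by the same fraction. If the mean free path $\ell$ is shorter than $R_z$, diffusion enhances it by $(R_z/\ell)^2\sim x\tilde\gamma^2$. It remains small under the last condition in Eq. (1).

An atom that leaves the core at $z$ re-enters it at the same point half an axial period later, with $p_z$ reversed. In that time the oscillation has changed sign. The incoming distribution is thus

$$
\psi_{\rm in}=-r\,(\psi_e-\psi_o),\qquad r(q,|p_z|)=\exp\Big(-\int_0^{\pi/\omega_{\rm ax}}\nu\,dt\Big). \tag{7}
$$

The balance of number, energy and momentum in the core, $\chi=1,E,p_z$, reads

$$
\partial_z\big(w\langle v\chi\psi\rangle\big)=|w'|\big[\langle|v|\chi\psi_{\rm in}\rangle_{\rm in}-\langle|v|\chi\psi\rangle_{\rm out}\big]+S\,\delta_{\chi,1}-w\langle(\bar\nu-i\omega_{\rm ax})\chi\psi\rangle. \tag{8}
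$$

The subscripts restrict the averages to inward and outward motion, and $\bar\nu$ is the mean of $\nu$ over a radial orbit. Because $\hat C_{12}$ conserves $E$ and $p_z$, it enters only through $S$. The last two balances fix $\theta$ and $u$, and the first then gives $S$.

We begin with the range $x\ll\tilde\gamma\ll x^{-1/2}/\mathcal L$, in which the last term of Eq. (8) is negligible. Let $\eta=-\mathrm{sgn}\,z$, so that $\langle|v|X\rangle_{\rm in,out}=\frac12\langle|v|X\rangle\pm\frac12\eta\langle vX\rangle$. We introduce

$$
ds=\frac{|w'|}{2w}\,dz,\qquad \Psi=\sqrt w\,\psi,\qquad \Phi=\sqrt w\,\delta\mu,\qquad J\,ds=\frac{S\,dz}{\sqrt w}.
$$

The tips move to $s=\pm\infty$, where $\Psi$ vanishes, and Eq. (8) becomes

$$
\langle v\chi\,\partial_s\Psi\rangle+\big\langle|v|\chi\,[(1+r)\Psi_e+(1-r)\Psi_o]\big\rangle+\eta\,\langle v\,r\chi\,(\Psi_e-\Psi_o)\rangle=J\,\delta_{\chi,1}. \tag{9}
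$$

The power is $P=\int\Phi J\,ds$, and the drive is

$$
\Phi=m\omega_{\rm ax}^2ZR_z\sqrt{2R_\perp}\,F(s),\qquad F=\mathrm{sgn}(s)\,e^{-|s|}\sqrt{1-e^{-4|s|}},\qquad \int F^2ds=\tfrac23 .
$$

The required moments follow from Eq. (5). The spherical means of $\sin\vartheta|\cos\vartheta|$, $\sin\vartheta\cos^2\vartheta$ and $\sin\vartheta|\cos\vartheta|^3$ are $1/3$, $\pi/16$ and $2/15$. With $E$ in units of $k_BT$ and $p_z$ in units of $\sqrt{2mk_BT}$,

$$
\langle|v|E^j\rangle=BI_{2j},\qquad \langle vp_zE^j\rangle=\tfrac{3\pi}{16}BI_{2j+1},\qquad \langle|v|p_z^2\rangle=\tfrac25BI_2, \tag{10}
$$

$$
I_n=\Gamma\Big(\frac{5+n}2\Big)\zeta\Big(\frac{3+n}2\Big),\qquad B=\frac{4\sqrt\pi}{3m\omega_{\rm rad}\lambda^3}.
$$

The values of $I_0,\dots,I_4$ are $3.4727,\ 3.2899,\ 4.4582,\ 7.2123,\ 13.1059$. If we write $P=By\int\Phi^2ds$, the coefficient $K$ takes the value $K_1=\frac83m\mu R_\perp By$, and

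$$
\frac{K_1}{2mN_c}=C\,\frac{\omega_{\rm ax}}{n_0\lambda^3},\qquad C=\frac{5y}{3\sqrt\pi}. \tag{11}
$$

The number $y$ can be bounded for an arbitrary return factor $0\le r<1$. We take in Eq. (9) the linear combination $\chi=\Psi$ and integrate over $s$. The first term is a total derivative and the third vanishes by parity in $p_z$, so

$$
P=\int ds\,\big\langle|v|\,[(1+r)\Psi_e^2+(1-r)\Psi_o^2]\big\rangle. \tag{12}
$$

Dropping $\Psi_o$ and $r$, and minimizing over $\theta$, gives $y\ge y_-=I_0-I_2^2/I_4=1.9562$.

For an upper bound we take $\chi=H=\Phi(1-\kappa E)$ with $\kappa=I_1/I_3$. This choice makes $\langle vp_zH\rangle=0$. The derivative term then drops out, and $-r$ may be replaced by $1-r$ in the third term:

$$
P=\int ds\,\big[\langle|v|(1+r)H\Psi_e\rangle+\eta\langle v(1-r)H\Psi_o\rangle\big].
$$

The Cauchy-Schwarz inequality and Eq. (12) give $P^2\le P\int ds\,\langle|v|[(1+r)+(1-r)]H^2\rangle$, and $r$ cancels. Hence $y\le2y_+$, where $y_+=I_0-2\kappa I_2+\kappa^2I_4=2.1324$. We conclude that

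$$
1.839<C<4.011, \tag{13}
$$

however the collision rate depends on the orbit.

The upper value is reached when the halo is nearly collisionless. With $\Pi=\langle vp_z\Psi_e\rangle$, the momentum balance is

$$
\partial_s\Pi+\eta\Pi=\eta\langle v(1-r)p_z\Psi_e\rangle-\langle|v|(1-r)p_z\Psi_o\rangle .
$$

Because Eq. (12) is bounded, the right-hand side tends to zero in mean square as $r\to1$. The homogeneous solution $e^{|s|}$ is excluded at the tips, so $\Pi\to0$. This means $\Psi_e\to H$, and Eq. (12) gives $y\to2y_+$, or $C=4.01$.

When the halo is hydrodynamic, $r=0$ and Eq. (9) has constant coefficients. For a Fourier component $\Psi=\Phi+\Theta E+Up_z\propto e^{iks}$, with $\alpha=3\pi/16$,

$$
\begin{aligned}
ik\alpha(I_1\Phi+I_3\Theta)+\tfrac25I_2U&=0,\\
ik\alpha I_3U+I_2\Phi+I_4\Theta&=0,\\
ik\alpha I_1U+I_0\Phi+I_2\Theta&=J/B .
\end{aligned}
$$

Eliminating $U$ and $\Theta$ yields

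$$
\frac{J}{B\Phi}=y_+-(y_+-y_-)\frac{k_0^2}{k^2+k_0^2},\qquad k_0^2=\frac{2I_2I_4}{5\alpha^2I_3^2}=1.295 .
$$

For $s>0$ we expand $F=\sum_jb_je^{-a_js}$, with $a_j=1+4j$ and $b_j=(-1)^j\binom{1/2}{j}$. Integration over $k$ gives

$$
y=y_+-3k_0^2\,(y_+-y_-)\sum_{i,j\ge0}\frac{b_ib_j}{(a_i+k_0)(a_j+k_0)(a_i+a_j)} . \tag{14}
$$

The double sum equals $0.096$, so that $C=1.94$.

At still lower collision rates, $\tilde\gamma\lesssim x$, a resonance appears. Without $\hat C_{22}$, the BEC and the orbits that visit it can oscillate together with any displacement $Y(t)$. This motion, $\psi_Y=\dot Yp_z+m\omega_{\rm ax}^2Yz$, is an exact solution by the theorem of Ref. [14]. After it is subtracted, the remainder obeys Eq. (9) with $r\to1$ and with $Z$ replaced by $Z-Y$.

The amplitude $Y$ is fixed by projecting Eq. (2) on $\psi_Y$. The exchange of atoms supplies a power $K_1\omega_{\rm ax}^2Y(Z-Y)$. Each orbit carries a constant $\psi_Y$, equal to $\dot Yp_z$ at its passage through $z=0$, and loses a fraction $1-r$ of it per half period. In ordinary units the mean loss is therefore $K_2\dot Y^2$, with $K_2=2R_\perp\langle|v|(1-r)p_z^2\rangle$. The projection gives $K_1(Z-Y)=K_2Y$, and hence

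$$
K=\frac{K_1K_2}{K_1+K_2},\qquad \frac{K_1}{K_2}=\frac{10\,y_+}{3I_2}\,\frac{x}{1-\bar r}=\frac{1.59\,x}{1-\bar r}. \tag{15}
$$

Here $\bar r$ is the mean of $r$ with weight $|v|p_z^2$. As $1-\bar r\propto\tilde\gamma$, the damping vanishes with the collision rate. No collision-independent Landau term survives at this order.

At high collision rates, $\tilde\gamma\gg1$, we restore the last term of Eq. (8). Its real part adds $\int w\langle\bar\nu\psi^2\rangle dz$ to Eq. (12). The two variational steps can be repeated with $r=0$. They bound the first contribution to $P$ with $y_-$ and $y_+$, that is, with $C$ between 1.84 and 2.01. They bound the new contribution by $\int w\,\delta\mu^2\langle\bar\nu(1-\kappa'E)^2\rangle dz$, with the minimizing $\kappa'$ from below and $\kappa'=\kappa$ from above.

These two bounds agree to logarithmic accuracy, because only the moment without a power of $E$ diverges at low energy. In the range $\mu\ll E\ll k_BT$ we have $-f_0'=k_BT/E^2$, so Eq. (5) gives

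$$
\langle1\rangle=\frac{mk_BT}{4\hbar^3\omega_{\rm rad}}\,[\mathcal L+O(1)] .
$$

In the same range $f_i=k_BT/E_i$, and the integral (3) converges and is homogeneous of degree zero. Thus $\langle\bar\nu\rangle\simeq\nu_0\langle1\rangle$, where $\nu_0$ is the low-energy limit of $\bar\nu$, averaged over directions with the weight $q$. This rate is a pure number times $m\sigma(k_BT)^2/\hbar^3$ and does not depend on the trap.

The term $-i\omega_{\rm ax}$ is a small change of $\bar\nu$. To first order it adds $-i\omega_{\rm ax}\int w\langle\psi_e^2-\psi_o^2\rangle dz$ to $P$, whose logarithmic part again contains only $\langle1\rangle\,\delta\mu^2$. Using $\int wz^2dz=\pi R_\perp R_z^3/4$, we find the additional contribution

$$
\frac{K_3}{2mN_c}=\frac{15\pi}{32\sqrt2}\,\epsilon\,\mathcal L\,(\nu_0-i\omega_{\rm ax}). \tag{16}
$$

Equations (4), (11), (15) and (16) combine into our main result,

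$$
\boxed{\;\Gamma_{\rm oop}=\frac{N}{N_T}\left[\frac{C\,\omega_{\rm ax}}{n_0\lambda^3}\;\frac{1-\bar r}{1-\bar r+1.59\,x}+\frac{15\pi}{32\sqrt2}\,\epsilon\,\nu_0\,\mathcal L\right]\;} \tag{17}
$$

throughout the window (1). For $1\ll\tilde\gamma\lesssim x^{-1/2}$ the frequency is

$$
\frac{\omega_{\rm oop}}{\omega_{\rm ax}}=1-\frac{15\pi}{32\sqrt2}\,\frac N{N_T}\,\epsilon\,\mathcal L . \tag{18}
$$

The first term of Eq. (17) has relative corrections of order $x^{1/2}\mathcal L$ and $\Lambda^{-1/5}$. The second term and the shift are exact to leading order in $\mathcal L$. The successive regimes are:

| Range | Damping rate $\Gamma_{\rm oop}$ |
|---|---|
| $\tilde\gamma\ll x$ | $\propto\gamma_{22}$ |
| $x\ll\tilde\gamma\ll1$ | $4.01\,(N/N_T)\,\omega_{\rm ax}/(n_0\lambda^3)$ |
| $1\ll\tilde\gamma\ll x^{-1/2}/\mathcal L$ | $1.94\,(N/N_T)\,\omega_{\rm ax}/(n_0\lambda^3)$ |
| $x^{-1/2}/\mathcal L\ll\tilde\gamma\ll x^{-3/4}$ | $1.04\,(N/N_T)\,\epsilon\,\nu_0\mathcal L$ |

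For $\tilde\gamma\gtrsim1$, Eq. (17) has the form that Ref. [4] inferred from its data: one part follows the trap frequency and the other does not. The first part is insensitive to the collision rate, so it is easily mistaken for Landau damping. The two can be told apart by their scaling. At fixed $N_T/N$, exchange gives $\Gamma_{\rm oop}/\omega_{\rm ax}\propto aT^{3/2}/\mu$, whereas the Landau scale is $\epsilon\propto aT/\mu^{1/2}$.

The series in Fig. 3 of Ref. [4] has $T=0.39\ \mu$K, $\mu/h=2.6$ kHz and $\omega_{\rm ax}/2\pi=7.78$ Hz. With $a=2.8$ nm and $N_T$ from the ideal gas, this gives $x=0.32$, $n_0\lambda^3=33$, $N/N_T=2.5$ and $\Lambda=2.6$. The collisionless criterion of Ref. [6], $(k_BT/\hbar\omega_{\rm ax})(n_0a^3)^{1/2}\ll1$, is not met, since its left-hand side equals 2.0. The plateau with $C=1.94$ is $0.15\,\omega_{\rm ax}$. This is also the value of the Landau estimate with which that work compares its data, once a stray $k_B$ is removed from the printed prefactor. Equation (18) gives a downward shift of 6%, and shifts of up to 6% were measured.

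This agreement should not be taken as a precision test. For the MIT parameters, $T=1\ \mu$K and $\mu/k_B=200$ nK, the same formulas give $0.19\,\omega_{\rm ax}$ and 9%. The measured values are $0.08\,\omega_{\rm ax}$ and 4% [3]. In both experiments $x^{1/2}\approx0.5$, so the regimes in the table merge and the second term of Eq. (17), left out of these numbers, is not small. The data at $\tilde\gamma\approx10$ lie beyond the window (1). The theory thus accounts for the scale of the damping, its growth with $\tilde\gamma$ and the sign of the shift. A quantitative comparison needs smaller $\mu/k_BT$, or the corrections of order $x^{1/2}$, which we have not calculated.

In conclusion, we have solved the kinetic equation for the second sound dipole mode of a thin, opaque condensate through the crossover from a collisionless to a hydrodynamic thermal cloud. The damping in the crossover is set by the ballistic exchange of atoms, and its coefficient obeys the bounds (13) for any dependence of the collision rate on the orbit. Collisions in the thermal cloud add a trap-independent damping, which is accompanied by a negative frequency shift. A measurement of $\Gamma_{\rm oop}$ as a function of $\mu$ at fixed temperature would distinguish this mechanism from Landau damping.

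---

[1] L. Tisza, Nature **141**, 913 (1938); L. D. Landau, J. Phys. USSR **5**, 71 (1941).

[2] E. Zaremba, A. Griffin, and T. Nikuni, Phys. Rev. A **57**, 4695 (1998).

[3] D. M. Stamper-Kurn, H.-J. Miesner, S. Inouye, M. R. Andrews, and W. Ketterle, Phys. Rev. Lett. **81**, 500 (1998).

[4] R. Meppelink, S. B. Koller, J. M. Vogels, H. T. C. Stoof, and P. van der Straten, arXiv:0909.0886; Phys. Rev. Lett. **103**, 265301 (2009).

[5] M. Knudsen, Ann. Phys. (Leipzig) **47**, 697 (1915); Yu. V. Sharvin, Sov. Phys. JETP **21**, 655 (1965).

[6] P. O. Fedichev, G. V. Shlyapnikov, and J. T. M. Walraven, Phys. Rev. Lett. **80**, 2269 (1998).

[7] J. E. Williams and A. Griffin, Phys. Rev. A **63**, 023612 (2001).

[8] U. Al Khawaja and H. T. C. Stoof, Phys. Rev. A **62**, 053602 (2000).

[9] T. Nikuni and A. Griffin, Phys. Rev. A **69**, 023604 (2004); see also *Damping of low-energy excitations of a Bose-condensed gas in the hydrodynamic regime*, arXiv:cond-mat/9911238.

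[10] B. Jackson and E. Zaremba, arXiv:cond-mat/0106652.

[11] G. Bertaina, L. Pitaevskii, and S. Stringari, Phys. Rev. Lett. **105**, 150402 (2010).

[12] R. Meppelink, R. van Rooij, J. M. Vogels, and P. van der Straten, Phys. Rev. Lett. **103**, 095301 (2009).

[13] E. Zaremba, T. Nikuni, and A. Griffin, J. Low Temp. Phys. **116**, 277 (1999).

[14] J. F. Dobson, Phys. Rev. Lett. **73**, 2244 (1994). The theorem states that in a harmonic trap, any solution displaced along a classical oscillation of the trap is again a solution. It holds for the equations of Ref. [13].
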